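# A Short Proof of the Arithmetic Descartes' Rule for Stable Roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2001 Rojas stated explicit bounds for the number of isolated roots, over a $\mathfrak p$-adic field or a number field, of a system in $n$ variables with $m$ monomials. We show that his proof relies on a mixed volume inequality that is false as quoted, and that his statement would answer an open question of Koiran and Skomra. **We neither prove nor disprove the full statement.** We prove his bounds, with his constants, for all roots when $n=1$ or $m\le n+2$. For arbitrary $m$ and $n$ we prove them for the roots satisfying two non-degeneracy conditions, by a short argument based on differentiation and Bézout's Theorem.

## 1. Introduction

Descartes' bound for a real polynomial with $m$ terms has a familiar proof: divide by a monomial, differentiate to remove a term, and apply Rolle's Theorem. Khovanski [Kh] extended the bound to real systems, and Lenstra [L] found a univariate $p$-adic analogue. Here we carry out the familiar induction $p$-adically, in any number of variables.

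Let $F=(f_1,\dots,f_k)$ be nonzero Laurent polynomials in $x_1,\dots,x_n$ over a field $\mathcal L$, with $m$ exponent vectors in all. We call $F$ an **$m$-sparse $k\times n$ system**. A **root** will mean a geometrically isolated root with nonzero coordinates. Roots are counted with **multiplicity**, that is, the dimension of the local ring of $F$. For $k=n$ this is the intersection multiplicity.

Put $c:=\mathrm e/(\mathrm e-1)$ and
$$D_p(m,r):=c(m-1)\left[1+\frac1r\log_p\frac{m-1}{r\log p}\right].$$
Let $u(m,1):=m-1$, $u(m,2):=4(m-1)^2$, and $u(m,n):=\binom m2^n$ for $n\ge3$. The main theorem of [R] asserts the following bounds for $m>n$ and $k\ge n$.

In the **local case**, $[\mathcal L:\mathbb Q_p]=d$ and we count roots in $(\mathcal L^*)^n$. The asserted bound is
$$u(m,n)\,\bigl\{n(p^d-1)\,D_p(m,1/d)\bigr\}^n.\tag{1}$$

In the **global case**, $[\mathcal L:\mathbb Q]=d$ and we count roots $x$ with $[\mathcal L(x):\mathcal L]\le\delta$. With $\Delta:=d\delta$, the asserted bound is
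$$2u(m,n)\,\bigl\{n2^{\Delta}D^*\bigr\}^n,\qquad D^*:=c(m-1)\left[1+2\Delta^2\log_2\frac{\Delta^2(m-1)}{\log2}\right].\tag{2}$$

In the local case we set $r:=1/d$. In the global case we set $p:=2$ and $r:=1/\Delta^2$, and fix an embedding $\overline{\mathbb Q}\hookrightarrow\mathbb C_2$. Roughly, a root is **stable** if it stays non-degenerate under reduction to the residue field. Definition 1 makes this precise.

**Theorem 1.** *If $m\le n$ or $k<n$, then $F$ has no roots. Otherwise:*

*(i) The bounds (1) and (2) hold for the number of stable roots.*

*(ii) If $n=1$ or $m\le n+2$, they hold for the number of all roots.*

This is weaker than the statement in [R], which has no stability hypothesis. However, the argument given there does not establish that statement.

**Example 1.** The result quoted in [R] as Smirnov's Theorem bounds the number of roots with a given valuation vector by the mixed volume of the corresponding faces of the $p$-adic Newton polytopes. Consider the 4-sparse system
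$$F=\bigl(x_2-x_1-1,\ \ x_2^{p^N}-1\bigr).$$
If $\omega$ is a root of unity of order $p^j$ with $1\le j\le N$, then $(\omega-1,\omega)$ is a root with valuation vector $\bigl(\tfrac1{p^{j-1}(p-1)},0\bigr)$. The corresponding faces come from $x_2-1$ and $x_2^{p^N}-1$. They are parallel segments, so their mixed volume is $0$, and the quoted inequality fails.

Moreover, $F$ has $N$ distinct valuation vectors, while [R, Sec. 2] deduces that there are at most $u(4,2)=36$. The same inequality is used again in [R, Sec. 4] to count roots near $(1,\dots,1)$. This example refutes the proof, but not the bounds (1) and (2). ⋄

**Remark 1.** Our comments concern the 2001 text of [R] and the inequality as it is quoted there. Section 6 shows that any repair must also solve an open problem on multiplicities. ⋄

The closest earlier work is [L] and [R]. From them we take the division of roots by valuation and residue. The univariate form of Lemma 3, the calculus in Lemma 4, and the idea of Lemma 2 are Lenstra's. What we add is a proof of Lemma 3 by differentiation, directly in $n$ variables. It replaces Lenstra's lemma on binomial coefficients and least common multiples, as well as Rojas's multivariate recursion, and it saves a factor $n$ in the degree. Bézout's Theorem then replaces mixed volumes.

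Properness hypotheses for counting roots by reduction are standard [OP, Ra], and degenerate valuations are studied in [KPR]. Theorem 2 below is a $p$-adic relative of the multiplicity bound $(m-1)^n$ that Bihan, Dickenstein and Forsgård [BDF] proved under a non-degeneracy hypothesis.

### 1.1. Stable Roots over the $p$-adic Complex Numbers

Normalize the valuation of $\mathbb C_p$ by $\operatorname{ord}p=1$, and write $|x|_p:=p^{-\operatorname{ord}x}$. Let $\mathcal O$ be its valuation ring, with residue field $\overline{\mathbb F}_p$. Fix a rational $r>0$ and an element $\rho$ with $\operatorname{ord}\rho=r$. An **$r$-disc** is a set $z(1+\rho\mathcal O)$ with $z\ne0$.

Let $f$ be a nonzero polynomial and $\zeta\in(\mathbb C_p^*)^n$. Divide
$$f\bigl(\zeta_1(1+\rho y_1),\dots,\zeta_n(1+\rho y_n)\bigr)$$
by a coefficient of least valuation and reduce. This gives a nonzero $f_\zeta\in\overline{\mathbb F}_p[y]$, defined up to a scalar. An exponent $a$ of a Laurent polynomial $\sum c_ax^a$ is **dominant at $\zeta$** if $|c_a\zeta^a|_p$ is maximal.

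**Definition 1.** A root $\zeta$ of $F$ is **stable** if both of the following hold.

**(a)** The differences $a-a'$ span $\mathbb R^n$, where $a$ and $a'$ are exponents of the same $f_i$ with $i\le n$, both dominant at $\zeta$.

**(b)** The origin is an isolated common zero of the $f_\zeta$, where $f$ ranges over the nonzero polynomials with at most $m$ terms in the ideal $(F)\subseteq\mathbb C_p[x_1^{\pm1},\dots,x_n^{\pm1}]$. ⋄

Stable roots may be multiple. When $n=1$ every root is stable, because at least two terms of $f_1$ are dominant at a root, and a nonzero univariate polynomial has only isolated zeros. So the case $n=1$ of Theorem 1(ii), due to Lenstra, follows from part (i).

**Theorem 2.** *Let $F$ be an $m$-sparse system over $\mathbb C_p$ with $m\ge2$. A product of $n$ $r$-discs contains at most $D_p(m,r)^n$ roots of $F$ satisfying (b).*

Sections 2 and 3 derive Theorem 1(i) from Theorem 2, which is proved in Section 4. Section 5 treats $m\le n+2$. From now on $D:=D_p(m,r)$.

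## 2. The Local Case of Theorem 1(i)

Divide $F$ by a monomial so that its exponents are $0,a_1,\dots,a_{m-1}$, and put
$$\varphi(x):=(x^{a_1},\dots,x^{a_{m-1}}).$$
The system says that $\varphi(x)$ lies in an affine subspace $\Lambda$ defined over $\mathcal L$. If $F$ has a root, then $\varphi$ has finite kernel and $\Lambda$ has codimension at least $n$. Hence $m>n$ and $k\ge n$. This proves the first assertion of Theorem 1 in both cases.

Let $v(m,1):=m-1$, $v(m,2):=m(m+1)$, and $v(m,n):=\frac{n^n}{n!}\binom m2^n$ for $n\ge3$. Checking the three cases gives
$$2^n\,v(m,n)\le2\,n^n\,u(m,n).\tag{3}$$

**Lemma 1.** *The roots satisfying (a) have at most $v(m,n)$ valuation vectors.*

**Proof.** Write $f_i=\sum c_{i,a}x^a$, and let $w$ be the valuation vector of such a root. Two dominant exponents $a,a'$ of $f_i$ give the equation
$$(a-a')\cdot w=\operatorname{ord}c_{i,a'}-\operatorname{ord}c_{i,a}.$$
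There are at most $n\binom m2$ possible equations, and by (a) some $n$ of them determine $w$. This settles $n\ge3$.

For $n\le2$, condition (a) says that $(w,1)$ is an inner normal of an $n$-dimensional lower face of the Minkowski sum $\sum_{i\le n}\operatorname{Conv}\{(a,\operatorname{ord}c_{i,a})\}$. These faces project to the cells of a polyhedral subdivision. For $n=1$ it has at most $m$ vertices, hence at most $m-1$ cells. For $n=2$ it has at most $\binom{m+1}2$ vertices, hence at most $m(m+1)$ cells by Euler's formula. ∎

**Proof of the local case.** Let $q\le p^d$ be the size of the residue field of $\mathcal L$. A uniformizer has valuation at least $1/d=r$, so the elements of $\mathcal L^*$ of a given valuation lie in $q-1$ $r$-discs. By Lemma 1 and Theorem 2 there are at most
$$v(m,n)\,\{(p^d-1)D\}^n$$
stable roots. By (3), this is at most (1). ∎

For $n\ge3$ this count is smaller than (1) by a factor $n!$.

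## 3. The Global Case of Theorem 1(i)

Since $\mathbb C_2^*$ is divisible, the integer powers of $2$ extend to a homomorphism $s\mapsto2^s$ on $\mathbb Q$. Let $\operatorname{ac}(x)\in\overline{\mathbb F}_2^{\,*}$ be the residue of $x/2^{\operatorname{ord}x}$. The map $\operatorname{ac}$ is multiplicative.

**Lemma 2.** *The elements of $\mathbb C_2^*$ of a given valuation and of degree at most $\Delta$ over $\mathbb Q_2$ lie in fewer than $2^{\Delta+1}$ $r$-discs, where $r=1/\Delta^2$.*

**Proof.** Let $\mathbb Q_2(x)$ have ramification index $\varepsilon$ and residue degree $\kappa$. Then $\varepsilon\operatorname{ord}x\in\mathbb Z$, so $\operatorname{ac}(x)^\varepsilon\in\mathbb F_{2^\kappa}$. Thus $\operatorname{ac}(x)$ has degree at most $\varepsilon\kappa\le\Delta$ over $\mathbb F_2$, which leaves fewer than $2^{\Delta+1}$ values.

If two of our elements $x,x'$ have the same $\operatorname{ac}$, then $x/x'-1$ has positive valuation and degree at most $\Delta^2$. Its valuation is therefore at least $r$. ∎

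**Proof of the global case.** Each coordinate of a root being counted has degree at most $\Delta$ over $\mathbb Q_2$. By Lemmas 1 and 2 and Theorem 2, there are at most $v(m,n)\{2^{\Delta+1}D\}^n$ stable roots. Since $D\le D^*$, inequality (3) shows that this is at most (2). ∎

## 4. Proving Theorem 2

For a Laurent polynomial $f$ over $\mathbb C_p$, expand $f(1+y_1,\dots,1+y_n)=\sum_jb_jy^j$ as a power series. Write $|j|:=j_1+\dots+j_n$ and
$$\nu_T(f):=\min_{|j|\le T}\operatorname{ord}b_j.$$

**Lemma 3.** *If $f\ne0$ has at most $m$ terms and $T\ge1$, then*
$$\nu_{m-1}(f)\le\nu_T(f)+(m-1)\log_pT.$$

**Proof.** We use induction on $m$. A monomial in $x$ becomes a unit of $\mathbb Z[[y]]$, so multiplying $f$ by it changes none of the $\nu_\ell(f)$. We may therefore assume that one term of $f$ is constant.

If $\nu_T(f)=\operatorname{ord}b_0$, the claim is clear. This covers $m=1$. Otherwise $\nu_T(f)=\operatorname{ord}b_j$ for some $j$ with $|j|\le T$ and some $j_i>0$. The derivative $g:=\partial f/\partial x_i$ is nonzero and has at most $m-1$ terms. Its expansion has the coefficient $j_ib_j$ in degree $|j|-1$, so
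$$\nu_T(g)\le\nu_T(f)+\log_pT.$$
Each coefficient in the expansion of $g$ is an integer multiple of a coefficient of $f$ of degree one higher. Hence $\nu_{m-1}(f)\le\nu_{m-2}(g)$. Now apply the induction hypothesis to $g$. ∎

**Lemma 4.** *If $m\ge2$ and $1\le T\le(m-1)(1+r^{-1}\log_pT)$, then $T\le D$. In particular, $D\ge1$.*

**Proof.** Put $w:=(m-1)/(r\log p)$. Since $\log(T/w)\le T/(\mathrm ew)$, we have
$$T\le m-1+w\log T\le m-1+w\log w+T/\mathrm e.$$
So $T\le c(m-1+w\log w)=D$. ∎

**Proof of Theorem 2.** After rescaling the variables, the polydisc is $(1+\rho\mathcal O)^n$. Write $\bar f:=f_{(1,\dots,1)}$, and let $J\subseteq\overline{\mathbb F}_p[y]$ be the ideal generated by the $\bar f$ with $f$ as in (b).

*Each such $\bar f$ has degree at most $D$.* Suppose $y^j$ occurs in $\bar f$ and $T:=|j|\ge1$. Then $j$ minimizes $\operatorname{ord}b_j+r|j|$, so Lemma 3 gives
$$\operatorname{ord}b_j+rT\le\nu_{m-1}(f)+r(m-1)\le\operatorname{ord}b_j+(m-1)(r+\log_pT).$$
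By Lemma 4, $T\le D$.

*The isolated zeros of $J$ have total multiplicity at most $D^n$.* Replace $J$ by $n$ general linear combinations of its generators. The isolated zeros remain isolated, and their multiplicities do not decrease. By Bézout's Theorem [F, Sec. 12.3], the isolated zeros of $n$ polynomials of degree at most $D$ in $n$ variables have total multiplicity at most $D^n$.

*Reduction loses no multiplicity.* Let $\zeta=1+\rho\eta$ be a root in the polydisc satisfying (b). Since $\zeta_i(1+\rho y_i)=1+\rho(\eta_i+\zeta_iy_i)$ and $\zeta_i$ has residue $1$, we have $f_\zeta(y)=\bar f(\bar\eta+y)$. So $\bar\eta$ is an isolated zero of $J$.

Let $A$ be the product of the local rings of $F$ at all these roots. Its dimension $N$ is the number we must bound. The substitution $x=1+\rho y$ gives a surjection $\mathbb C_p[y]\to A$. Let $M$ be the image of $\mathcal O[y]$. The ideal
$$\prod_\eta\,(y_1-\eta_1,\dots,y_n-\eta_n)^N\subseteq\mathcal O[y]$$
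maps to zero and contains a monic polynomial in each $y_i$. Thus $M$ is a finitely generated torsion-free module over the valuation ring $\mathcal O$. It spans $A$, so it is free of rank $N$.

Consequently $M\otimes_{\mathcal O}\overline{\mathbb F}_p$ is an $N$-dimensional quotient of $\overline{\mathbb F}_p[y]/J$, supported at the isolated zeros $\bar\eta$. Hence $N\le D^n$. ∎

## 5. Systems with at Most $n+2$ Monomials

Assume that $n\ge2$, that $m\le n+2$, and that $F$ has a root. We reduce to one variable by Gale duality [BS]; see [KPR, BDF] for earlier work on such systems. We then count zeros on discs and annuli through a derivative, in the manner of [S].

In the local case, fix a uniformizer $\pi$ and let $\operatorname{ac}(\pi^jz)$ be the residue of the unit $z$. In the global case, $\operatorname{ac}$ is as in Section 3.

The map $\varphi$ of Section 2 is étale onto an $n$-dimensional subtorus $H$. So a root $x$ has the same multiplicity as the point $\varphi(x)$ of $\Lambda\cap H$.

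**Lemma 5.** *Among the roots being counted, those with prescribed $\operatorname{ac}(x_1),\dots,\operatorname{ac}(x_n)$ have at most $4(m-1)^2D$ images in $\Lambda\cap H$, counting multiplicities.*

**Proof.** We have $\dim\Lambda\le m-1-n\le1$, and the case of a point is clear. So let $\Lambda$ be a line, parametrized by one of its nonconstant coordinates $t$. Then $H$ is defined by one binomial equation, which on $\Lambda$ reads
$$R(t):=\gamma\prod_{i=1}^s(t-\alpha_i)^{\beta_i}=1,$$
with $s\le m-1$, distinct $\alpha_i\in\mathcal L$, $\beta_i\in\mathbb Z$, and $R$ nonconstant.

Call the values of $t$ coming from our roots *solutions*. Each $t-\alpha_i$ is a fixed multiple of a monomial in $x$, so all solutions have the same $\operatorname{ac}(t-\alpha_i)$. Also, any two solutions lie, together with the $\alpha_i$, in a field of degree at most $1/r$ over $\mathbb Q_p$. Positive valuations in that field are at least $r$.

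Sort the solutions according to a nearest $\alpha_i$, and translate $t$ so that this $\alpha_i$ is $0$. Sort them further by how $|t|_p$ compares with the other $|\alpha_j|_p$. This gives at most $s(2s-1)$ classes, and it suffices to bound each by $2D$. There are two cases.

1. *All solutions in the class have the same absolute value.* Choose one of them, $t_0$, and put $y:=t-t_0$. The solutions satisfy $|y|_p\le p^{-r}|t_0|_p$. The disc $\Omega:=\{|y|_p<|t_0|_p\}$ contains no $\alpha_j$, so $|R|_p=1$ on $\Omega$.

2. *Two solutions have different absolute values.* Put $y:=t$. The class lies in a maximal annulus $\Omega:=\{\lambda_1<|y|_p<\lambda_2\}$ containing no $\alpha_j$, where $0\le\lambda_1<\lambda_2\le\infty$. The solutions satisfy $p^r\lambda_1\le|y|_p\le p^{-r}\lambda_2$. On $\Omega$, $|R|_p$ is a constant times a power of $|y|_p$. It equals $1$ at two radii, so again $|R|_p=1$ on $\Omega$.

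In both cases, expand $R-1=\sum_jc_jy^j$ on $\Omega$. Let $\|\cdot\|_\lambda$ be the multiplicative Gauss norm at radius $\lambda$, so that $\|R-1\|_\lambda=\max_j|c_j|_p\lambda^j$. Take $\lambda>0$ in the closed range of radii just found, and suppose the maximum is attained at $j=\pm T$ with $T\ge1$.

For $0<r'<r$ put $\lambda':=p^{\pm r'}\lambda$, with the same sign as $j$. Since $|R|_p=1$ on $\Omega$ and $yR'/R$ is a quotient of polynomials of degree at most $s$,
$$|T|_p\,p^{r'T}\|R-1\|_\lambda\le\|yR'\|_{\lambda'}\le p^{r's}\|yR'\|_\lambda\le p^{r's}\|R-1\|_\lambda.$$
Letting $r'\to r$ gives $T\le s+r^{-1}\log_pT$, so $T\le D$ by Lemma 4. All maximizing indices therefore lie in $[-D,D]$. By the Newton polygon, the class has at most $2D$ solutions, counting multiplicities. ∎

**Proof of Theorem 1(ii).** Note that $4(m-1)^2\le u(m,n)$. If two roots have the same image under $\varphi$ and the same values of $\operatorname{ac}$, then their coordinatewise ratios are roots of unity of $p$-power order. A $p$-adic field containing one of order $p^h>1$ has ramification index divisible by $p^{h-1}(p-1)$.

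*Local case.* Let $\varepsilon$ be the ramification index of $\mathcal L$. Then $\mathcal L$ contains at most $2\varepsilon$ roots of unity of $p$-power order. By Lemma 5, the number of roots is at most
$$\{2\varepsilon(q-1)\}^n\,u(m,n)\,D.$$
This is at most (1), because $2\le n$, $D\ge1$, and $\varepsilon(q-1)\le q^\varepsilon-1=p^d-1$.

*Global case.* Suppose $z$ and $z\omega$ have degree at most $\Delta$ over $\mathbb Q_2$, where $\omega$ has order $2^h$. Let $j$ be the degree of $\operatorname{ac}(z)$ over $\mathbb F_2$. Let $\mathbb Q_2(z,\omega)$ have residue degree $\kappa$ and ramification index $2^g\varepsilon'$, with $\varepsilon'$ odd.

As in Lemma 2, $\operatorname{ac}(z)^{2^g\varepsilon'}\in\mathbb F_{2^\kappa}$, and hence $\operatorname{ac}(z)^{\varepsilon'}\in\mathbb F_{2^\kappa}$. Thus $j\le\varepsilon'\kappa\le\Delta^2/2^g$, and so $2^h\le2^{g+1}\le2\Delta^2/j$. For fixed $z$ there are therefore at most $2\Delta^2/j$ choices of $\omega$.

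Now sum over the values of $\operatorname{ac}(z)$. Using $\Delta/j\le\Delta-j+1$, we get
$$\sum_{j=1}^{\Delta}2^j\,\frac{2\Delta^2}{j}\le2\Delta\,2^\Delta\sum_{i\ge0}\frac{i+1}{2^i}=8\Delta\,2^\Delta.$$
By Lemma 5 there are at most $(8\Delta2^\Delta)^n\,u(m,n)\,D^*$ roots. Since $m\ge3$, we have $D^*\ge9\Delta^2$. Also $(8\Delta/n)^n\le2(9\Delta^2)^{n-1}$ for $n\ge2$. So the count is at most (2). ∎

## 6. Connections to Complexity Theory

Motivated by algebraic complexity, Koiran and Skomra [KS, Question 1] asked whether an isolated intersection of two curves in $(\mathbb C^*)^2$ has multiplicity polynomially bounded in the number of monomials. Mousseau [M] records this as open in October 2026 and settles the case where one curve is a trinomial. The unrestricted statement of [R] would answer it.

**Proposition 1.** *Fix $m>n$. Suppose that (1) bounds the number of all roots of every $m$-sparse $n\times n$ system over $\mathbb Q_p$, for every prime $p$. Then every root of an $m$-sparse $n\times n$ system over $\mathbb C$ has multiplicity at most $u(m,n)\{cn(m-1)\}^n$. For $n=2$ this is less than $41(m-1)^4$.*

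**Proof.** Rescale the variables so that the root is $(1,\dots,1)$, and let $\mu$ be its multiplicity. By Cassels' theorem [C], every finitely generated field of characteristic $0$ embeds in $\mathbb Q_p$ for infinitely many $p$. Apply this to the field generated by the coefficients. The multiplicity is unchanged.

The system $F(x_1^{p-1},\dots,x_n^{p-1})$ is $m$-sparse, and every $n$-tuple of $(p-1)$-st roots of unity in $\mathbb Q_p$ is a root of multiplicity $\mu$. So (1) gives
$$\mu\le u(m,n)\{nD_p(m,1)\}^n.$$
Finally, $D_p(m,1)\to c(m-1)$ as $p\to\infty$. ∎

What remains unproved here is that (1) and (2) still hold when unstable roots are included, for $n\ge2$ and $m\ge n+3$.
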